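\documentclass{article}
\usepackage{stmaryrd,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\HH}{\mathcal H^{n-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Anisotropic Allen--Cahn min-max via a single level set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of De Rosa and Pigati: on a closed Riemannian manifold, the energy of suitable mountain-pass solutions of the anisotropic Allen--Cahn equation concentrates on a nontrivial integral varifold, stationary for the anisotropic area. We show that, locally and away from finitely many points, this varifold is the limit of one level set of each regularized solution, chosen with bounded area and total curvature. The argument applies to all sequences with bounded energy and index. It needs no Modica-type bound, density estimate or blow-up analysis, and it removes a concavity assumption on the potential.
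\end{abstract}

\section{Introduction}

Since the work of Modica and Mortola \cite{MM}, the Allen--Cahn energy has served as a diffuse model for the area of hypersurfaces. Hutchinson and Tonegawa \cite{HT} proved that its critical points with bounded energy concentrate on stationary integral varifolds. Guaraco \cite{Gua} combined this fact with the regularity theory for stable interfaces \cite{TW} to obtain closed minimal hypersurfaces by a mountain-pass argument. The analysis in \cite{HT} rests on a monotonicity formula, which comes from an inequality of the kind discovered by Modica \cite{Mod}.

For anisotropic surface energies no such formula is available \cite{All74}. Anisotropic min-max hypersurfaces were first constructed by the Almgren--Pitts method \cite{DD,DDL}. De Rosa and Pigati \cite{DRP} then carried out the Allen--Cahn construction, up to integrality of the limit varifold. The multiplicity of the limit has since been studied in \cite{CL}. The purpose of this paper is to prove the main theorem of \cite{DRP} by a shorter route.

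Let $(M^n,g)$ be a closed connected Riemannian manifold, with $n\ge2$. Let $F:TM\to[0,\infty)$ be even and $1$-homogeneous on each fiber, smooth and positive off the zero section, and such that
\[
D^2F_x(v)[w,w]\ge\lambda|w|^2\qquad\text{for }|v|=1,\ w\perp v,
\]
where $\lambda>0$ and $F_x:=F|_{T_xM}$. Let $W:\R\to[0,\infty)$ be smooth, with
\begin{equation}\label{W}
W^{-1}(0)=\{-1,1\},\qquad 0<c\le W''(s)\le C\quad\text{for }|s|\ge1,
\end{equation}
and put $c_W:=\int_{-1}^1\sqrt{2W}$. We consider the energy
\[
E_\e(u):=\int_M e_\e(u)\,d\vol_g,\qquad e_\e(u):=\frac\e2F(x,\nabla u)^2+\frac{W(u)}\e,
\]
and its mountain-pass value $c_\e:=\inf_{\sigma\in\Gamma}\max_t E_\e(\sigma(t))$, where $\Gamma$ is the set of continuous paths in $H^1(M)$ from the constant $-1$ to the constant $1$. The \emph{anisotropic weight} of an $(n-1)$-varifold $V$ is the measure $\|V\|_F$ on $M$ given by $\|V\|_F(\varphi):=\int\varphi(x)F(x,\nu)\,dV(x,\nu)$.

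\begin{theorem}\label{thm:main}
For every $\e\in(0,1)$ there is a critical point $u_\e:M\to[-1,1]$ of $E_\e$, with $E_\e(u_\e)=c_\e$, such that the following holds. Every sequence $\e_i\to0$ has a subsequence along which
\begin{equation}\label{conv}
e_{\e_i}(u_{\e_i})\,d\vol_g\rightharpoonup c_W\|V\|_F,
\end{equation}
where $V$ is a nontrivial $F$-stationary integral $(n-1)$-varifold in $M$.
\end{theorem}

This is \cite[Theorem 1.2]{DRP}, where the weight is to be understood as the anisotropic one and the limit as subsequential; see \cite[Theorem 7.2]{DRP}. As in that paper, the convergence holds under any bound on the Morse index. Since $F^2$ need not be $C^2$, the index is defined through a regularization, recalled in Section~\ref{sec:prel}.

\begin{theorem}\label{thm:conv}
Let $\e_i\to0$ and let $u_{\e_i}$ be critical points of $E_{\e_i}$ with bounded energy and regularized index at most $m$. Then, along a subsequence, \eqref{conv} holds for an $F$-stationary integral $(n-1)$-varifold $V$.
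\end{theorem}

\begin{remark}
For $|s|>1$, the bounds on $W''$ in \eqref{W} are only a normalization. Indeed, critical points take values in $[-1,1]$, both here and under the hypotheses of \cite{DRP}, and truncation shows that $c_\e$ depends only on $W|_{[-1,1]}$. The hypothesis $(\sqrt W)''\le-c<0$ on $(-1,1)$ of \cite{DRP} is not needed. We do not address the conjecture in \cite[Remark 1.3]{DRP} that the index bound can be dropped.
\end{remark}

The proof in \cite{DRP} begins with an anisotropic version of Modica's inequality. It continues with lower density bounds for an average of the level sets, Allard's rectifiability theorem, and a study of the tangent measures of the stress-energy tensor. Integrality then requires a further blow-up, the strong constancy lemma of \cite{All86}, and an analysis of one-dimensional solutions. We replace all of this with two computations.

Write $\nu:=\nabla u/|\nabla u|$. Away from at most $m$ points, the index bound controls $\int\e|\nabla u|^2|\nabla\nu|^2$ locally. The first computation (Lemma~\ref{lem:equi}) shows that this integral bounds the discrepancy $\xi:=\e F(x,\nabla u)^2/2-W(u)/\e$ in $W^{1,1}$, up to a negligible error. The transition layer has small volume, so Sobolev's inequality forces $\xi\to0$ in $L^1$. The second computation is the identity
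\begin{equation}\label{calib}
\dv\left(\frac{\e\,D(F_x^2/2)(\nabla u)}{\sqrt{2W(u)}}\right)=-\frac{2W'(u)}{(2W(u))^{3/2}}\,\xi .
\end{equation}
When $\xi$ is small, the flux of this vector field through a level set is close to the anisotropic area of that set, and by \eqref{calib} it hardly depends on the level. Hence the average of the level sets has the same limit as one well-chosen level set (Proposition~\ref{prop:int}). The latter is a smooth hypersurface with bounded area and total curvature, so the classical compactness theorem for integral varifolds applies. Finally, inner variations give stationarity and show that the exceptional points carry no energy.

Several ingredients come from earlier work. The regularization and the use of the index to bound the curvature of level sets are taken from \cite{DRP}. The test function $\varphi|\nabla u|$ goes back to \cite{SZ,PT}, and the energy estimate near the wells has counterparts in \cite{HT,DRP}. In the isotropic case, the control of $\nabla\xi$ by the curvature appears in the works of Tonegawa \cite{Ton} and of Bellettini and Mugnai \cite{BM}. The latter is the closest to our argument. It shows, in $\R^3$ and under a diffuse curvature bound, that $\xi\to0$ in $L^p$ for $p<3/2$ and that almost all level sets have the same varifold limit. There, however, integrality is an input, supplied by \cite{RS} through a monotonicity formula. Here it is deduced from the level sets, and this is why the anisotropy causes no difficulty.

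\section{Preliminaries}\label{sec:prel}

\subsection{Terminology}

Constants $c,C>0$ may depend on $M,g,F,W$, on the energy bound, and on the charts and test functions that have been fixed. They are independent of the parameters $\e,\delta,\gamma$, except that $C_\gamma$ may depend on $\gamma$. Repeated indices are summed.

We refer to \cite{Sim} for varifolds. We identify a hyperplane with its pair of unit normals $\pm\nu$, and write $\llbracket\Sigma\rrbracket$ for the multiplicity-one varifold of a hypersurface $\Sigma$. The following special case of Allard's compactness theorem \cite[Theorem 6.4]{All72} (see also \cite[\S42]{Sim}) concerns only the usual mean curvature $H$.

\begin{theorem}[Allard]\label{thm:allard}
Let $\Sigma_i$ be smooth hypersurfaces, properly embedded in an open ball $B\subset\R^n$, with $\sup_i\int_{\Sigma_i}(1+|H|)\,d\HH<\infty$. If $\llbracket\Sigma_i\rrbracket\rightharpoonup V$ as varifolds in $B$, then $V$ is integral.
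\end{theorem}

\subsection{Anisotropic energies in coordinates}

We only use charts in which $d\vol_g=dx$. One is obtained from any chart by replacing $x_1$ with $\int_0^{x_1}\sqrt{\det g}\,dx_1$. A \emph{coordinate ball} is a Euclidean ball $B$ in such a chart whose double $2B$ is compactly contained in the chart.

In a chart, we write $F(x,p)$ for the value of $F$ at the vector $g^{-1}p$, and likewise for other functions on $TM$. Thus $F(x,\nabla u)$ becomes $F(x,Du)$. All norms, normals and Hausdorff measures in a chart are Euclidean. Pushing a varifold forward by the chart preserves integrality. It also preserves the measure $F(x,\nu)\,dV$, because the Riemannian area element of $\nu^\perp$ is $|\nu|_{g^{-1}}$ times the Euclidean one.

A varifold $V$ is \emph{$F$-stationary} if the first variation $\delta_FV$ of $\int F\,dV$ vanishes. For a vector field $X$ compactly supported in a chart, we have (see \cite{DDG})
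\begin{equation}\label{firstvar}
\delta_FV(X)=\int\big[F\dv X-\nu_kF_{p_j}\de_jX^k+F_{x_k}X^k\big]\,dV(x,\nu),
\end{equation}
where $F$ and its derivatives are evaluated at $(x,\nu)$.

\subsection{Regularized Allen--Cahn energies}

Let $G_0:=F^2/2$. For $\delta\in(0,1)$, let $G_\delta(x,\cdot)$ be the convolution of $G_0(x,\cdot)$ with the standard radial mollifier of radius $\delta$ on $T_xM$, minus the value of this convolution at the origin. Then $G_\delta$ is smooth and even. On a coordinate ball, after decreasing $\lambda$, we have
\begin{gather}
\lambda I\le D_p^2G_\delta\le\lambda^{-1}I,\qquad |D_x^jD_p^kG_\delta|\le C|p|^{2-k}\quad(j+k\le2),\label{G1}\\
|R_\delta|+|D_xR_\delta|+|p||D_pR_\delta|\le C\delta|p|,\qquad R_\delta:=G_\delta-G_0.\label{G2}
\end{gather}
To check this, use an orthonormal frame, so that mollification commutes with $D_x$. For $p\ne0$ the matrix $D^2_pG_0=FD_p^2F+D_pF\otimes D_pF$ is positive definite and $0$-homogeneous, which gives the first bound. By homogeneity $D_pD_x^jG_0$ is Lipschitz in $p$, so $|D_p^2D_x^jG_\delta|\le C$ and $|D_pD_x^jR_\delta|\le C\delta$. The other bounds follow by integrating in $p$, since $D_x^jG_\delta$ and $D_pD_x^jG_\delta$ vanish at $p=0$. All the bounds survive a change of frame.

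For $\delta\in[0,1)$ we let
\[
E_{\e,\delta}(u):=\int_M\left[\e G_\delta(x,\nabla u)+\frac{W(u)}\e\right],
\]
so that $E_{\e,0}=E_\e$. This functional is $C^1$ on $H^1(M)$, and $u$ is critical if
\begin{equation}\label{EL}
\int_M\left[\e D_pG_\delta(x,\nabla u)\cdot\nabla\zeta+\frac{W'(u)}\e\zeta\right]=0\qquad\text{for all }\zeta\in H^1(M).
\end{equation}
For $\delta>0$, the \emph{index} of $u$ is the largest dimension of a subspace of $H^1(M)$ on which the form
\[
Q_u(\zeta):=\int_M\left[\e D_p^2G_\delta(x,\nabla u)[\nabla\zeta,\nabla\zeta]+\frac{W''(u)}\e\zeta^2\right]
\]
is negative definite. A critical point of $E_\e$ has \emph{regularized index at most $m$} if it is the $H^1$ limit, along some sequence $\delta\to0$, of critical points of $E_{\e,\delta}$ with index at most $m$. This is the hypothesis of \cite[Corollary 6.6]{DRP}.

\begin{lemma}\label{lem:reg}
For $\e,\delta\in(0,1)$, every critical point $u$ of $E_{\e,\delta}$ is smooth and satisfies $|u|\le1$ and $\e|\nabla u|\le C$.
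\end{lemma}

\begin{proof}
Testing \eqref{EL} with $(u-1)^+$ and $(u+1)^-$ gives $|u|\le1$. In a chart, $v(y):=u(x_0+\e y)$ solves $\dv b(y,Dv)=W'(v)$ on a ball of fixed radius, where $b(y,p):=\e D_pG_\delta(x_0+\e y,p/\e)$. By \eqref{G1},
\[
\lambda I\le D_pb\le\lambda^{-1}I,\qquad |b|+|D_yb|\le C|p|.
\]
Bounded weak solutions of such an equation, with bounded right-hand side, satisfy an interior $C^{1,\alpha}$ estimate depending only on these bounds and on the ball; see \cite[Chapter 4]{LU} or \cite[Theorem 1]{Tol}. This gives $\e|\nabla u|\le C$, and smoothness follows from Schauder theory.
\end{proof}

\section{Existence of mountain-pass solutions}

Let $c_{\e,\delta}$ be the mountain-pass value of $E_{\e,\delta}$ over $\Gamma$. The next bounds follow from the isotropic ones in \cite{Gua}; we include a direct proof.

\begin{lemma}\label{lem:levels}
We have $0<c\le c_{\e,\delta}\le C$ for $\e\in(0,1)$ and $\delta\in[0,1)$. Moreover, $c_{\e,\delta}\to c_\e$ as $\delta\to0$.
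\end{lemma}

\begin{proof}
Let $\Psi(s):=\int_0^s1_{[-1,1]}\sqrt{2W}$. Every path in $\Gamma$ contains a function $v$ with $\int_M\Psi(v)=0$. Since $|\Psi|+W\ge c$ on $\R$, Poincar\'e's inequality gives
\[
c\le\int_M\big[|\Psi(v)|+W(v)\big]\le\int_M\big[C\sqrt{2W(v)}|\nabla v|+W(v)\big]\le CE_{\e,\delta}(v).
\]
For the upper bound, let $d$ be the distance from a point $x_0$, and let $\psi$ be smooth with $\psi(s)=\operatorname{sgn}s$ for $|s|\ge1$. The functions $\psi((t-d)/\e)$, for $-1\le t\le1+\operatorname{diam}M$, form a path in $\Gamma$. Their energy density is at most $C/\e$ and is supported in $\{|d-t|\le\e\}$. This set has volume at most $C\e$, being the image under $\exp_{x_0}$ of part of a shell of bounded radius and width $2\e$. The last claim holds because $|E_{\e,\delta}-E_\e|\le C\delta(1+E_\e)$, by \eqref{G2}.
\end{proof}

In general $E_{\e,\delta}$ is not twice Fr\'echet differentiable on $H^1(M)$. We therefore run the standard index estimate (compare \cite{LS}) in finite dimension.

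\begin{proposition}\label{prop:exist}
For $\e\in(0,1)$, the functional $E_\e$ has a critical point $u_\e:M\to[-1,1]$ with $E_\e(u_\e)=c_\e$ and regularized index at most $1$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$. Let $L_k$ be the span of the first $k$ eigenfunctions of the Laplacian, which contains the constants, and let $\Pi_k$ be the orthogonal projection onto $L_k$. The restriction $J_k$ of $E_{\e,\delta}$ to $L_k$ is smooth and grows quadratically. Its mountain-pass value $b_k$ between $-1$ and $1$ satisfies $b_k\ge c_{\e,\delta}>0=J_k(\pm1)$. Also $b_k\to c_{\e,\delta}$, since $\Pi_k\sigma\to\sigma$ uniformly for each $\sigma\in\Gamma$.

By Sard's theorem, $J_k+\ell$ is a Morse function for almost every linear function $\ell$. On crossing a critical level, its sublevel sets change by the attachment of cells whose dimensions are the indices of the critical points \cite[\S3]{Mil}. Only a $1$-cell can join two components. Hence, for small generic $\ell$, there is a critical point of index $1$ at the mountain-pass level of $J_k+\ell$. Letting $\ell\to0$, we obtain a critical point $v_k$ of $J_k$ with value $b_k$ and index at most $1$.

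Along a subsequence, $v_k\to v$ weakly in $H^1$ and strongly in $L^2$. Testing the equation for $v_k$ with $v_k-\Pi_kv$, we find $\int_MD_pG_\delta(x,\nabla v_k)\cdot\nabla(v_k-v)\to0$. By \eqref{G1} and weak convergence,
\begin{equation}\label{strong}
c\int_M|\nabla(v_k-v)|^2\le\int_M\big[D_pG_\delta(x,\nabla v_k)-D_pG_\delta(x,\nabla v)\big]\cdot\nabla(v_k-v)\to0.
\end{equation}
So $v$ is a critical point of $E_{\e,\delta}$ with energy $c_{\e,\delta}$. The coefficients of $Q_{v_k}$ are bounded and converge in measure, so $Q_{v_k}(\Pi_k\zeta)\to Q_v(\zeta)$ for every $\zeta\in H^1(M)$. If $Q_v$ were negative definite on a two-dimensional space, the same would hold for $Q_{v_k}\circ\Pi_k$ for large $k$, which is impossible. Thus $v$ has index at most $1$.

Call this critical point $u_{\e,\delta}$. Along a sequence $\delta\to0$, it converges weakly in $H^1$ and strongly in $L^2$ to some $u_\e$, with $|u_\e|\le1$. Test \eqref{EL} with $u_{\e,\delta}-u_\e$. Since $|D_pG_\delta-D_pG_0|\le C\delta$, the argument of \eqref{strong} again gives strong convergence in $H^1$. Hence $u_\e$ is critical for $E_\e$, with energy $\lim_{\delta\to0}c_{\e,\delta}=c_\e$.
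\end{proof}

\section{Uniform bounds for solutions of bounded index}

We now start the proof of Theorem~\ref{thm:conv}. The map $e_\e:H^1\to L^1$ is continuous, so we can choose $\delta_i\in(0,1)$ and critical points $u_i$ of $E_{\e_i,\delta_i}$, of index at most $m$, with
\[
\|e_{\e_i}(u_i)-e_{\e_i}(u_{\e_i})\|_{L^1(M)}\to0.
\]
It suffices to prove \eqref{conv} for the smooth functions $u_i$. We drop the index $i$ from $u_i$ and $\e_i$, and write
\[
G:=G_{\delta_i},\qquad e:=e_\e(u),\qquad\xi:=\frac\e2F(x,\nabla u)^2-\frac{W(u)}\e .
\]
For $\gamma\in(0,1/2]$, the energy bound gives
\begin{equation}\label{basic}
\int_M\e|\nabla u|\le C\sqrt\e,\qquad \vol_g\{|u|\le1-\gamma\}\le C_\gamma\e .
\end{equation}
By \eqref{G2}, replacing $G$ with $G_0$ in $\e G$, $\e D_xG$ or $\e Du\otimes D_pG$ produces an error $O(\e|Du|)$, which tends to zero in $L^1$ by \eqref{basic}.

Let $\nu$ be the unit normal $\nabla u/|\nabla u|$ (in a chart, $Du/|Du|$). On $\{\nabla u=0\}$ we set $\nu$ and $D\nu$ equal to zero. Define the varifolds
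\begin{equation}\label{Vi}
V_i(f):=\frac1{c_W}\int_{\{\nabla u\ne0\}}f(x,\nu)\,\e F(x,\nabla u)|\nabla u|\,d\vol_g .
\end{equation}
The measure $c_WF\,dV_i$ is the image of $\e F(x,\nabla u)^2\,d\vol_g$ under $x\mapsto(x,\ker du)$. Hence \eqref{Vi} keeps its form in our charts. After passing to a subsequence, we have
\begin{equation}\label{limits}
V_i\rightharpoonup V,\qquad \e F(x,\nabla u)^2\,d\vol_g\rightharpoonup\kappa:=c_W\|V\|_F,\qquad\frac{W(u)}\e\,d\vol_g\rightharpoonup\omega .
\end{equation}
These limits stay fixed from now on, so further subsequences do no harm. We must show that $V$ is integral and $F$-stationary, and that $\omega=\kappa/2$.

\begin{lemma}\label{lem:wells}
For $\gamma\in(0,1/2]$ we have $\int_{\{|u|>1-\gamma\}}e\le C\gamma$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is small. Since $W''(\pm1)>0$, we have $|W'(s)|\le-2sW'(s)+CW(s)$ on $[-1,1]$. Testing \eqref{EL} with $u$ gives $-\int_M\e^{-1}uW'(u)\le C$, and hence $\int_M\e^{-1}|W'(u)|\le C$. Next, testing with $\operatorname{sgn}(u)(|u|-1+\gamma)^+$ gives
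\[
c\int_{\{|u|>1-\gamma\}}\e|\nabla u|^2\le\gamma\int_M\frac{|W'(u)|}\e\le C\gamma .
\]
The potential term obeys the same bound, as $W(s)\le C\gamma|W'(s)|$ for $1-\gamma\le|s|\le1$.
\end{proof}

In a chart we abbreviate $w:=|Du|$, $a:=D_pG(x,Du)$ and $A:=D_p^2G(x,Du)$. All partial derivatives of $G$ are evaluated at $(x,Du)$, while $\de_k$ denotes the total derivative. The equation reads
\begin{equation}\label{pde}
\e\dv a=\e^{-1}W'(u).
\end{equation}
The next lemma is a form of the stability inequality \cite[Theorem 6.4]{DRP} which retains all of $D\nu$, including the derivative in the normal direction.

\begin{lemma}\label{lem:stab}
If $B$ is a coordinate ball and $\varphi\in C_c^\infty(2B)$, then
\[
Q_u(\varphi w)+\lambda\int\e\varphi^2w^2|D\nu|^2\le C .
\]
\end{lemma}

\begin{proof}
We differentiate \eqref{pde} in $x_k$, test with $\varphi^2\de_ku$ and sum over $k$:
\begin{equation}\label{diff}
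\int\left[\e AD\de_ku\cdot D(\varphi^2\de_ku)+\frac{W''(u)}\e\varphi^2w^2\right]=-\int\e D_pG_{x_k}\cdot D(\varphi^2\de_ku).
\end{equation}
The second derivatives of $u$ on the right form a total derivative, since
\[
D_pG_{x_k}\cdot D\de_ku=\de_k[G_{x_k}]-G_{x_kx_k}.
\]
After an integration by parts, \eqref{G1} therefore bounds the right-hand side of \eqref{diff} by $C\int_{2B}\e w^2\le C$. On the left, we insert $\de_ku=w\nu_k$ and use $\nu_kD\nu_k=0$ to get
\[
AD\de_ku\cdot D(\varphi^2\de_ku)=AD(\varphi w)\cdot D(\varphi w)-w^2AD\varphi\cdot D\varphi+\varphi^2w^2AD\nu_k\cdot D\nu_k .
\]
This also holds a.e.\ on $\{w=0\}$, where $D^2u$ and $Dw$ vanish a.e. The claim follows from $\lambda I\le A\le\lambda^{-1}I$.
\end{proof}

We call a coordinate ball $B$ \emph{good} if, along some subsequence,
\begin{equation}\label{good}
\int_B\e w^2(1+|D\nu|)^2\le C .
\end{equation}
When working in a good ball, we always pass to such a subsequence.

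\begin{corollary}\label{cor:S}
The set $\mathcal S$ of points lying in no good ball has at most $m$ elements.
\end{corollary}

\begin{proof}
Otherwise, take coordinate balls $B_0,\dots,B_m$ centered at points of $\mathcal S$, with disjoint doubles, and $\varphi_j\in C_c^\infty(2B_j)$ equal to $1$ on $B_j$. No $B_j$ is good, so Lemma~\ref{lem:stab} gives $Q_u(\varphi_jw)\to-\infty$ for each $j$. These $m+1$ Lipschitz functions have disjoint supports, which contradicts the index bound.
\end{proof}

\begin{lemma}\label{lem:equi}
If $B$ is a good ball, then $\int_B|\xi|\to0$. In particular, $\omega=\kappa/2$ on $M\setminus\mathcal S$.
\end{lemma}

\begin{proof}
Consider the smooth function
\[
P:=\e(a\cdot Du-G)-\e^{-1}W(u)=\xi+O(\e w).
\]
By \eqref{G1} and \eqref{pde}, we have $\e^{-1}W'(u)=\e A^{jl}\de_{jl}u+O(\e w)$. Hence
\begin{align*}
\de_kP&=\e A^{jl}(\de_ju\,\de_{lk}u-\de_ku\,\de_{lj}u)+O(\e w^2)\\
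&=\e w^2A^{jl}(\nu_j\de_l\nu_k-\nu_k\de_l\nu_j)+O(\e w^2).
\end{align*}
Since also $|P|\le Ce$, the bound \eqref{good} shows that $P$ is bounded in $W^{1,1}(B)$, and thus in $L^{n/(n-1)}(B)$. By Lemma~\ref{lem:wells}, H\"older's inequality and \eqref{basic},
\[
\int_B|P|\le C\gamma+C\big(\vol_g\{|u|\le1-\gamma\}\big)^{1/n}\le C\gamma+C_\gamma\e^{1/n}.
\]
We let $\e\to0$ and then $\gamma\to0$.
\end{proof}

\section{Integrality and stationarity of the limit varifold}

\begin{proposition}\label{prop:int}
Let $B$ be a good ball, and write $\Sigma_t:=\{u=t\}\cap B$. There are regular values $t_i\in(-1/2,1/2)$ of $u=u_i$ such that $\llbracket\Sigma_{t_i}\rrbracket\rightharpoonup V$ in $B$. Moreover, $V$ is integral in $B$.
\end{proposition}

\begin{proof}
Let $h:=\sqrt{2W}$. On $B\cap\{|u|<1\}$ we define
\[
Y:=\frac{\e a}{h(u)},\qquad q:=\frac{Y\cdot\nu}{F(x,\nu)}\quad(\text{where }w\ne0).
\]
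By \eqref{G2} and the homogeneity of $F$,
\begin{equation}\label{q}
h(u)q=\e F(x,Du)+O(\e).
\end{equation}
Using \eqref{pde} and $h'=W'/h$, we obtain the regularized form of \eqref{calib}:
\begin{equation}\label{divY}
\dv Y=-\frac{W'(u)}{h(u)^3}\left(\e a\cdot Du-\frac{2W(u)}\e\right)=-\frac{W'(u)}{h(u)^3}\big(2\xi+O(\e w)\big).
\end{equation}

\emph{Step 1: choice of the level.} We have
\[
|\e F(x,Du)-h(u)|\,F(x,Du)\le\e^{-1}|\e^2F(x,Du)^2-h(u)^2|=2|\xi| .
\]
Hence \eqref{q} gives $|q-1|w\le C(|\xi|+\e w)$ on $U:=B\cap\{|u|<1/2\}$. By the coarea formula and Lemma~\ref{lem:equi},
\[
\int_{-1/2}^{1/2}\int_{\Sigma_t}|q-1|\,d\HH dt\le C\int_B(|\xi|+\e w)\to0 .
\]
Similarly, by Cauchy--Schwarz, \eqref{good} and \eqref{basic},
\[
\int_{-1/2}^{1/2}\int_{\Sigma_t}(1+|D\nu|)\,d\HH dt=\int_Uw(1+|D\nu|)\le C\left(\frac{\vol_g(U)}\e\right)^{1/2}\le C .
\]
Each inner integral exceeds three times its mean only on a set of levels of measure at most $1/3$. By Sard's theorem we can thus choose regular values $t_i\in(-1/2,1/2)$ with
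\begin{equation}\label{level}
\int_{\Sigma_{t_i}}|q-1|\,d\HH\to0,\qquad\int_{\Sigma_{t_i}}(1+|D\nu|)\,d\HH\le C .
\end{equation}

\emph{Step 2: all levels carry the same flux.} Fix $\gamma\in(0,1/2)$ and $f\in C^1_c(B\times\mathbb S^{n-1})$, even in the second variable. Let
\[
Z:=\frac{f(x,\nu)}{F(x,\nu)}\,Y,
\]
extended by zero where $w=0$. This field is locally Lipschitz on $B\cap\{|u|<1\}$, because the bound $|D_pG|\le C|p|$ compensates for the singularity of $p/|p|$ at the origin. It vanishes near $\de B$, and its flux through a regular level set is
\[
\Phi(t):=\int_{\Sigma_t}Z\cdot\nu\,d\HH=\int_{\Sigma_t}f(x,\nu)\,q\,d\HH .
\]
By \eqref{divY}, a.e.\ on $B\cap\{|u|\le1-\gamma\}$ we have
\[
|\dv Z|\le C_\gamma\big(|\xi|+\e w(1+|D\nu|)\big).
\]
The right-hand side tends to zero in $L^1(B)$, by Lemma~\ref{lem:equi}, \eqref{good} and Cauchy--Schwarz. The divergence theorem between the levels $t$ and $t_i$, together with \eqref{level}, now gives
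\begin{equation}\label{flux}
\Phi(t)=\Phi(t_i)+o(1)=\llbracket\Sigma_{t_i}\rrbracket(f)+o(1),
\end{equation}
uniformly over the regular values $t$ with $|t|\le1-\gamma$.

\emph{Step 3: averaging.} By Lemma~\ref{lem:wells}, the set $\{|u|>1-\gamma\}$ contributes $O(\gamma)$ to \eqref{Vi}. On its complement we use \eqref{q}, \eqref{basic} and the coarea formula, and then \eqref{flux}:
\begin{align*}
c_WV_i(f)&=\int_{-1+\gamma}^{1-\gamma}h(t)\Phi(t)\,dt+O(\gamma)+o(1)\\
&=\llbracket\Sigma_{t_i}\rrbracket(f)\int_{-1+\gamma}^{1-\gamma}h(t)\,dt+O(\gamma)+o(1).
\end{align*}
The areas of the $\Sigma_{t_i}$ are bounded, $\int_{-1}^1h=c_W$, and $\gamma$ is arbitrary. It follows that $\llbracket\Sigma_{t_i}\rrbracket\rightharpoonup V$ in $B$. The mean curvature of $\Sigma_{t_i}$ is $\pm\dv\nu$, so \eqref{level} and Theorem~\ref{thm:allard} show that $V$ is integral in $B$.
\end{proof}

\begin{proposition}\label{prop:stat}
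We have $\kappa(\mathcal S)=\omega(\mathcal S)=0$, and $V$ is $F$-stationary in $M$.
\end{proposition}

\begin{proof}
Let $X$ be a smooth vector field compactly supported in a coordinate ball, not necessarily a good one. Testing \eqref{pde} with $X\cdot Du$ gives the stress-energy identity
\[
\int\left[\left(\e G+\frac{W(u)}\e\right)\dv X-\e\,\de_ku\,G_{p_j}\de_jX^k+\e G_{x_k}X^k\right]=0 .
\]
We replace $G$ with $F^2/2$, at a cost $o(1)$, and write $e=\e F(x,Du)^2-\xi$. By \eqref{firstvar} and \eqref{Vi}, the identity becomes $c_W\delta_FV_i(X)=\int\xi\dv X+o(1)$. In the limit,
\begin{equation}\label{stress}
c_W\delta_FV(X)=\int\dv X\,d(\kappa/2-\omega).
\end{equation}

Given $x_0\in\mathcal S$, center the chart at $x_0$ and take $X(x):=\chi(x/r)x$, where $\chi$ is a cut-off function equal to $1$ near the origin. As $r\to0$, $X$ tends to zero uniformly, while $DX$ stays bounded, equals $I$ at the origin, and tends to zero elsewhere. Since $\nu\cdot D_pF=F$, dominated convergence in \eqref{stress} yields
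\[
(n-1)\kappa(\{x_0\})=\tfrac n2\kappa(\{x_0\})-n\,\omega(\{x_0\}).
\]
As $n\ge2$, this forces $\omega(\{x_0\})=0$. By Lemma~\ref{lem:reg}, we have $\e F(x,\nabla u)^2\le C_\gamma W(u)/\e$ on $\{|u|\le1-\gamma\}$. Together with Lemma~\ref{lem:wells}, this gives
\[
\kappa(\{x_0\})\le C\gamma+C_\gamma\,\omega(\{x_0\})=C\gamma
\]
for every small $\gamma$, so $\kappa(\{x_0\})=0$ as well.

By Lemma~\ref{lem:equi}, we now have $\omega=\kappa/2$ on all of $M$. The right-hand side of \eqref{stress} therefore vanishes, and a partition of unity gives $\delta_FV=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:conv} and \ref{thm:main}]
By Proposition~\ref{prop:int}, $V$ is integral in $M\setminus\mathcal S$. By Proposition~\ref{prop:stat}, it gives no mass to the finite set $\mathcal S$, so it is integral in $M$, and it is $F$-stationary. By \eqref{limits}, the energy densities converge to $\kappa/2+\omega=\kappa=c_W\|V\|_F$. This proves Theorem~\ref{thm:conv}.

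By Lemma~\ref{lem:levels}, Theorem~\ref{thm:conv} applies with $m=1$ to the solutions of Proposition~\ref{prop:exist}. The same lemma gives $c_W\|V\|_F(M)=\lim_ic_{\e_i}>0$, so $V$ is nontrivial. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All72} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) 95 (1972), 417--491.

\bibitem{All74} W. K. Allard, \emph{A characterization of the area integrand}, Symposia Mathematica 14 (1974), 429--444.

\bibitem{All86} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

\bibitem{BM} G. Bellettini and L. Mugnai, \emph{Approximation of Helfrich's functional via diffuse interfaces}, SIAM J. Math. Anal. 42 (2010), 2402--2433; arXiv:0910.5645.

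\bibitem{CL} L. Chen and J. Lan, \emph{Multiplicity one for strictly stable anisotropic Allen--Cahn minimal hypersurfaces}, arXiv:2610.06981 (2026).

\bibitem{DD} G. De Philippis and A. De Rosa, \emph{The anisotropic min-max theory: existence of anisotropic minimal and CMC surfaces}, Comm. Pure Appl. Math. 77 (2024), 3184--3226.

\bibitem{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. 71 (2018), 1123--1148.

\bibitem{DDL} G. De Philippis, A. De Rosa and Y. Li, \emph{Existence and regularity of min-max anisotropic minimal hypersurfaces}, arXiv:2409.15232 (2024).

\bibitem{DRP} A. De Rosa and A. Pigati, \emph{Anisotropic min-max via phase transitions}, arXiv:2512.07039 (2025).

\bibitem{Gua} M. A. M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018), 91--133.

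\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{LS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988), 761--775.

\bibitem{Mil} J. Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem{Mod} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977), 285--299.

\bibitem{PT} P. Padilla and Y. Tonegawa, \emph{On the convergence of stable phase transitions}, Comm. Pure Appl. Math. 51 (1998), 551--579.

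\bibitem{RS} M. R\"oger and R. Sch\"atzle, \emph{On a modified conjecture of De Giorgi}, Math. Z. 254 (2006), 675--714.

\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Ton} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. 13 (2005), 439--459.

\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. 668 (2012), 191--210.

\end{thebibliography}

\end{document}
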